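\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{color}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{Signs of the coefficients of the order polynomial of almost all posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\new}[1]{\textit{\textbf{\color{blue}{#1}}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

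\begin{abstract}
We prove that almost no order polytope is Ehrhart positive. For almost all posets of size $n$, at least $(5/16-o(1))n$ coefficients of the order polynomial are negative, and the same holds for the Ehrhart polynomial of the order polytope. We also show that the order polynomial of almost every poset has linearly many positive real zeros, the largest of which is asymptotic to $(0.1280\ldots)\,n$. Finally, we compute the limits of the normalized top coefficients, and deduce that there is a fixed $j$ such that the coefficient of $t^{n-j}$ is negative for almost all posets.
\end{abstract}

\maketitle

\section{Introduction}

For a poset $P$ of size $n$, the order polynomial $\Omega(P;t)$ counts the order-preserving maps from $P$ to a chain with $t$ elements. Its leading coefficient is $e(P)/n!$, where $e(P)$ is the number of linear extensions, and $\Omega(P;t+1)$ is the Ehrhart polynomial of both the order polytope and the chain polytope of $P$ \cite{stanley1986two}. To treat these polynomials together, we fix a real number $s\geq 0$ and write
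\[
\Omega(P;t+s)=\sum_{k=0}^{n}c_k(P;s)\,t^k .
\]

Deciding which posets have nonnegative coefficients, for $s=0$ or $s=1$, is a basic problem in the study of Ehrhart positivity \cite{liu2019positivity}. Ferroni, Morales and Panova \cite{FMP} proved nonnegativity for skew shape posets, and Jochemko and Menon \cite{JM} extended this to marked order polytopes. Kahane \cite{kahane} found a statistic on permutations whose distribution is $n!\,\Omega(P;t)$ when $P$ is a fence, and conjectured an extension to skew shapes, which was proved by Til\`epe \cite{tilepe}. Moreover, every order polytope of dimension at most $13$ is Ehrhart positive \cite{LXZ}. In the other direction, Stanley \cite[Ex.~3.164]{EC1} and Liu and Tsuchiya \cite{LT} found negative coefficients for certain ordinal sums of antichains. These results concern small or highly structured posets, and they do not tell us which behavior is the rule.

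We answer this question. A statement holds for \new{almost all posets} if it holds on a set containing a proportion $1-o(1)$ of the partial orders on $\{1,\dots,n\}$, with error terms that are uniform on this set.

\begin{restatable*}{theorem}{signs}
\label{thm:signs}
Fix $s\geq0$. For almost all posets $P$ of size $n$, we have
\[
c_k(P;s)\,c_{k+2}(P;s)<0
\]
for all but $o(n)$ of the indices $k\leq 5n/8$. In particular, at least $(5/16-o(1))n$ coefficients of $\Omega(P;t+s)$ are negative.
\end{restatable*}

Thus the proportion of Ehrhart positive order polytopes, which equals $1$ up to dimension $13$, tends to $0$. It also follows that a statistic like that of Kahane can exist only for a vanishing proportion of posets.

The failure of positivity is also visible in the values of $\Omega(P;t)$. Although this polynomial is positive at every positive integer, it typically oscillates along a long initial segment of the positive axis. Let $v_0=0.2031\ldots$ be the solution in $(0,1/2)$ of $v=e^{2v-2}$, and let
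\[
\tau_0:=\frac{\sqrt{v_0(1-v_0)}}{\pi}=0.1280\ldots
\]

\begin{restatable*}{theorem}{zeros}
\label{thm:zeros}
For almost all posets $P$ of size $n$, the polynomial $\Omega(P;t)$ has at least $(\tau_0-o(1))n$ positive real zeros, and its largest real zero is $(\tau_0+o(1))n$.
\end{restatable*}

For comparison, Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} used Stanley's example to produce order polytopes with a real zero asymptotic to $n/(2\pi e)=(0.0585\ldots)\,n$. Theorem~\ref{thm:zeros} also shows that the least shift making all the Ehrhart coefficients nonnegative, studied by Liu and Zhang \cite{LZ}, is at least $(\tau_0-o(1))n$ for almost all order polytopes.

Our last result shows that negative coefficients already occur at a bounded distance from the leading term. It involves an explicit function $Q$, defined in Section~\ref{sec:top}, with $Q(0)=\eta:=\prod_{i\geq1}(1-2^{-i})^{-1}$.

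\begin{restatable*}{theorem}{topcoeffs}
\label{thm:top}
Fix $s\geq 0$ and let $\gamma_j(s):=[x^j]\,e^{sx}Q(x)^2/\eta^2$. For each fixed $j$, almost all posets $P$ of size $n$ satisfy
\[
\frac{(n-j)!\;c_{n-j}(P;s)}{e(P)}=\gamma_j(s)+o(1).
\]
Moreover, $\gamma_j(s)<0$ for infinitely many $j$.
\end{restatable*}

The proofs start from the theorem of Kleitman and Rothschild \cite{KR} that almost all posets have three layers. Most linear extensions of such a poset list the layers one after another, up to small defects. This idea, and the constant $\eta$, come from the enumeration of linear extensions by Brightwell \cite{brightwell} and by Brightwell, Pr\"omel and Steger \cite{BPS}. The low coefficients of $\Omega(P;t)$ are alternating sums with exponentially large cancellation, so an asymptotic count of linear extensions does not determine their signs. We use instead an exact expansion over defects, which remains under control in a complex domain. Each layer contributes a sum over the poles $2\pi i\ZZ$, and the oscillations in Theorems~\ref{thm:signs} and~\ref{thm:zeros} come from the terms in which different layers select different poles.

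\section*{Outline}
Section~\ref{sec:background} collects the facts that we use about order polynomials and layered posets. Section~\ref{sec:cores} gives the expansion over defects and the estimate on which all three theorems rest. Sections~\ref{sec:signs}, \ref{sec:zeros} and~\ref{sec:top} treat the signs of the coefficients, the real zeros and the top coefficients. Section~\ref{sec:final} describes what remains open. The appendix proves that $Q$ is not entire.

\section{Background and notation}
\label{sec:background}

\subsection{The generating function of the order polynomial}
For a nonempty poset $P$ of size $n$, let
\[
F(x)=F(P;x):=\sum_{t\geq1}\Omega(P;t)\,e^{-tx}.
\]
Throughout the paper we write $z:=e^{-x}$. Fix a natural labeling of $P$. The theory of $P$-partitions \cite[Sec.~3.15]{EC1} gives
\begin{equation}
\label{eq:descents}
F(x)=\sum_{w}\frac{z^{\des(w)+1}}{(1-z)^{n+1}},
\qquad
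\Omega(P;t)=\sum_{w}\binom{t+n-1-\des(w)}{n},
\end{equation}
where $w$ runs over the linear extensions of $P$. In particular $F$ is meromorphic and $2\pi i$-periodic, with poles in $2\pi i\ZZ$. By reciprocity, $(-1)^{n+1}F(-x)$ is the analogous series for strictly order-preserving maps. Hence
\begin{equation}
\label{eq:reciprocity}
|F(u+i\theta)|\leq F(|u|)\qquad\text{for all real $u\neq0$ and $\theta$.}
\end{equation}
The principal part of $\sum_{t\geq 1} t^ke^{-tx}$ at $x=0$ is $k!\,x^{-k-1}$. Therefore
\begin{equation}
\label{eq:residue}
\Omega(P;t)=\Res_{x=0}e^{tx}F(x)\quad(t\in\CC),
\qquad
k!\,c_k(P;s)=\Res_{x=0}x^ke^{sx}F(x).
\end{equation}

\subsection{Antichains}
For $r\geq0$, let $S_r(x):=\sum_{t\geq1}t^re^{-tx}/r!$, continued meromorphically. Then $S_0(x)=1/(e^x-1)$, and differentiating its partial fraction expansion gives
\begin{equation}
\label{eq:poles}
S_r(x)=\sum_{m\in\ZZ}(x-2\pi im)^{-r-1}\qquad(r\geq1).
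\end{equation}
For a finite set $M\subset\ZZ$, let $d_M(x)$ be the distance from $x$ to $2\pi i(\ZZ\setminus M)$, and let $d:=d_\emptyset$. It follows from \eqref{eq:poles} that
\begin{equation}
\label{eq:truncation}
S_r(x)=\sum_{m\in M}(x-2\pi im)^{-r-1}+O\big(d_M(x)^{-r}\big),
\end{equation}
uniformly for $r\geq0$ and for $x$ in a compact subset of $\CC\setminus2\pi i\ZZ$.

\subsection{Layered posets}
A poset is \new{layered} if its ground set is partitioned into antichains $L_1,L_2,L_3$ such that every relation goes from a lower layer to a higher one, and every element of $L_1$ is below every element of $L_3$. The relations between consecutive layers are arbitrary. We write
\[
n_i:=|L_i|,\qquad N:=n_1!\,n_2!\,n_3!,\qquad n_T:=\sum_{i\in T}n_i\quad\text{for }T\subseteq\{1,2,3\}.
\]

\begin{theorem}[\cite{KR}, see also \cite{BPS}]
\label{thm:KR}
Almost all posets are layered.
\end{theorem}

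\section{Core expansion for layered posets}
\label{sec:cores}

Given a linear extension of a layered poset, replace each element by the index of its layer. We obtain a word in which no $3$ precedes a $1$. The following definition isolates the part of this word that is out of order.

\begin{definition}[Cores]
A \new{core} is a word $\alpha=2^{b_1}1^{a_1}\cdots2^{b_p}1^{a_p}$ with $p\geq0$ and all $a_i,b_i\geq1$. Let $\lo(\alpha):=\sum a_i$ and $\hi(\alpha):=\sum b_i$, let $\inv(\alpha)$ be the number of inversions of $\alpha$, and let
\[
K_\alpha(x):=\prod_{i=1}^{p}(e^x-1)(1-e^{-x})\,S_{a_i}(x)\,S_{b_i}(x).
\]
We use the same notation for cores in the letters $2,3$.
\end{definition}

Recording the number of $1$'s to the right of each $2$ identifies the cores with $m$ inversions with the partitions of $m$. So there are $e^{O(\sqrt m)}$ such cores, and
\begin{equation}
\label{eq:core_bounds}
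\lo(\alpha)+\hi(\alpha)\leq\inv(\alpha)+1,\qquad p^2\leq2\inv(\alpha),\qquad\sum_ia_ib_i\leq\inv(\alpha).
\end{equation}

Assume that the three layers are nonempty. The word of a linear extension factors uniquely as $1^a\,\alpha\,2^b\,\beta\,3^c$, where $\alpha$ is a core in $1,2$, $\beta$ is a core in $2,3$, and
\begin{equation}
\label{eq:abc}
a=n_1-\lo(\alpha),\qquad b=n_2-\hi(\alpha)-\lo(\beta),\qquad c=n_3-\hi(\beta).
\end{equation}
For example, $1121122323=1^2\cdot211\cdot2^2\cdot32\cdot3$. There are $N$ orderings of $P$ with a given word. Let \new{$\delta_P(\alpha,\beta)$} be the proportion of them that are linear extensions. If one of $a,b,c$ is negative, we set $\delta_P(\alpha,\beta)=0$ and omit the corresponding term from the next sum. Given three sequences of functions $f_i=(f_{i,r})_{r\geq0}$, define
\[
\langle f_1,f_2,f_3\rangle:=N(e^x-1)^2\sum_{\alpha,\beta}\delta_P(\alpha,\beta)\,K_\alpha K_\beta\,f_{1,a}\,f_{2,b}\,f_{3,c}.
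\]
This finite sum is linear in each $f_i$.

\begin{proposition}
\label{prop:expansion}
If $P$ is layered with nonempty layers, then $F=\langle S,S,S\rangle$.
\end{proposition}

\begin{proof}
Label $L_1$ first, then $L_2$, then $L_3$. Consider a word whose maximal constant runs have lengths $r_1,\dots,r_\ell$, with $u$ ascents and $v$ descents, so that $\ell=u+v+1$. Permuting the elements inside a run takes linear extensions to linear extensions. A junction between two runs is a descent of the linear extension exactly when it is a descent of the word. By \eqref{eq:descents} applied to an antichain, the average of $z^{\des}$ over the permutations of $r$ letters is $(1-z)^{r+1}S_r/z$. Hence the word contributes to $F$ the quantity
\[
N\delta_P(\alpha,\beta)\frac{z^{v+1}}{(1-z)^{n+1}}\prod_{i=1}^{\ell}\frac{(1-z)^{r_i+1}S_{r_i}}{z}
=N\delta_P(\alpha,\beta)\,(e^x-1)^u(1-e^{-x})^v\prod_{i=1}^{\ell}S_{r_i}.
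\]
If $a,b,c>0$, then $u=v+2$ and this is the term of $\langle S,S,S\rangle$ indexed by $(\alpha,\beta)$. Each of $a,b,c$ that vanishes removes one run and one ascent, which agrees with $(e^x-1)S_0=1$.
\end{proof}

\subsection{Typical posets}

\begin{definition}
A sequence of layered posets $P$ of size $n\to\infty$ is \new{typical} if $n_1=n/4+o(n)$, $n_2=n/2+O(\log n)$, and for every $\kappa\in[1,2)$,
\begin{equation}
\label{eq:typical}
\sum_{\alpha,\beta}\kappa^{\inv(\alpha)+\inv(\beta)}\,\big|\delta_P(\alpha,\beta)-2^{-\inv(\alpha)-\inv(\beta)}\big|\longrightarrow0 .
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:typical}
There are sets $\mathcal G_n$, containing a proportion $1-o(1)$ of the posets on $\{1,\dots,n\}$, such that every sequence of posets $P\in\mathcal G_n$ with $n\to\infty$ is typical.
\end{lemma}

\begin{proof}
Choose uniformly an ordered partition $(L_1,L_2,L_3)$ together with the relations between consecutive layers. The number of choices with given layer sizes is $\binom{n}{n_1,n_2,n_3}2^{n_2(n-n_2)}$. Therefore $|n_2-n/2|\leq\log n$ and $|n_1-n/4|\leq n^{2/3}$ with probability $1-o(1)$. Condition on a partition satisfying these inequalities. The possible relations between consecutive layers are then present independently, each with probability $1/2$.

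With probability $1-o(1)$, each element of $L_2$ is comparable to some element of $L_1$ and to some element of $L_3$. In that case $L_1$ and $L_3$ are the sets of minimal and maximal elements, so the poset determines the partition. By Theorem~\ref{thm:KR}, an event of probability $1-o(1)$ in this model thus holds for almost all posets.

The number $\delta_P(\alpha,\beta)$ is an average over the choices of distinct elements for the letters of $\alpha$ and $\beta$. Each term is the indicator that $\inv(\alpha)+\inv(\beta)$ specified relations are absent. So $\mathbb E\,\delta_P(\alpha,\beta)\leq2^{-\inv(\alpha)-\inv(\beta)}$, with equality when $a,b,c\geq0$. Choices with no common element give independent terms, so for fixed $\alpha,\beta$ the variance is $O(1/n)$. Since $\sum_\alpha(\kappa/2)^{\inv(\alpha)}<\infty$, dominated convergence shows that the expectation of the sum in \eqref{eq:typical} tends to $0$. This remains true if $\kappa$ tends to $2$ slowly enough with $n$, and Markov's inequality completes the proof.
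\end{proof}

It is therefore enough to prove the three theorems along typical sequences. \emph{From now on, $P$ runs through a typical sequence.}

\subsection{The main estimate}
Define
\[
D(x;u,v):=\sum_\alpha2^{-\inv(\alpha)}K_\alpha(x)\,u^{\lo(\alpha)}v^{\hi(\alpha)}.
\]
Reversing a core and exchanging its two letters shows that $D$ is symmetric in $u$ and $v$.

\begin{lemma}
\label{lem:main}
Fix $\kappa\in[1,2)$. The following statements hold uniformly for $x$ in a compact subset of $\CC\setminus2\pi i\ZZ$ and for nonzero complex numbers $x_1,x_2,x_3$ with $|x_i|\leq\kappa\,d(x)$.
\begin{enumerate}
\item The series $D(x;x_1,x_2)$ converges absolutely.
\item If $f_{i,r}(x)=O(|x_i|^{-r})$, then $\langle f_1,f_2,f_3\rangle=O\big(N\prod_i|x_i|^{-n_i}\big)$.
\item If $f_{i,r}(x)=x_i^{-r-1}$, then
\[
\langle f_1,f_2,f_3\rangle=N(e^x-1)^2\,\big(D(x;x_1,x_2)D(x;x_2,x_3)+o(1)\big)\prod_{i=1}^3x_i^{-n_i-1}.
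\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\kappa,2)$. By \eqref{eq:truncation} we have $S_r(x)=O(d(x)^{-r})$. Together with \eqref{eq:core_bounds}, this gives a constant $C\geq 1$ such that, for $|u|,|v|\leq\kappa\,d(x)$,
\[
\big|K_\alpha(x)\,u^{\lo(\alpha)}v^{\hi(\alpha)}\big|\leq C^{\sqrt{2\inv(\alpha)}}\,\kappa^{\inv(\alpha)+1}=O\big(\kappa'^{\,\inv(\alpha)}\big).
\]
This proves (1). For (2) and (3), use \eqref{eq:abc} to factor out $\prod_ix_i^{-n_i}$, apply this bound to $\alpha$ and to $\beta$, and use \eqref{eq:typical} with $\kappa'$.
\end{proof}

Since each $n_i$ is of order $n$, increasing one of the $|x_i|$ by a small constant improves the bound in (2) by an exponential factor. This is how we will discard the error terms coming from \eqref{eq:truncation}.

Write $y:=x-2\pi i$, and let $U$ be the strip $2\pi/3<\Im x<4\pi/3$. We have $|x|<2d(x)$ when $|\Im x|<4\pi/3$ and $x\neq0$, and also $|y|<2d(x)$ when $x\in U$. On these two domains, respectively, we obtain holomorphic functions
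\[
A(x):=D(x;x,x),\qquad B(x):=D(x;x,y).
\]
For $T\subseteq\{1,2,3\}$, let \new{$F_T$} be the function in Lemma~\ref{lem:main}(3) with $x_i=y$ for $i\in T$ and $x_i=x$ for $i\notin T$.

\begin{lemma}
\label{lem:AB}
The functions $A$ and $B$ are real on the imaginary axis. Moreover:
\begin{enumerate}
\item $A$ extends holomorphically to $0$ with $A(0)=\eta$, and $A(x)>0$ for $x>0$ and for $x\in i(0,\pi)$;
\item $B$ is real on the line $\Im x=\pi$, and is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=i\theta$. Then $(e^x-1)(1-e^{-x})=-4\sin^2(\theta/2)$, and by \eqref{eq:poles} the numbers $x^rS_r(x)$ and $y^rS_r(x)$ are purely imaginary for $r\geq1$. This proves the first claim.

(1) The term of $A$ indexed by $\alpha$ is
\[
2^{-\inv(\alpha)}\prod_{i=1}^p\frac{(e^x-1)(1-e^{-x})}{x^2}\cdot x^{a_i+1}S_{a_i}(x)\cdot x^{b_i+1}S_{b_i}(x).
\]
Each factor of the product is holomorphic for $|x|<2\pi$ and equals $1$ at $0$. The series converges uniformly on $|x|=1$, hence on the unit disc, and $A(0)=\sum_\alpha2^{-\inv(\alpha)}=\eta$. All the factors are positive for $x>0$. They are also positive for $x=i\theta$ with $0<\theta<\pi$, since
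\[
x^{r+1}S_r(x)=\sum_{m\geq0}\left[\Big(\frac{\theta}{2\pi m+\theta}\Big)^{r+1}+\Big(\frac{-\theta}{2\pi m+2\pi-\theta}\Big)^{r+1}\right]>0.
\]

(2) Let $x=u+i\pi$. Then $K_\alpha(x)$ is real and $y=\bar x$, so the symmetry of $D$ shows that $B(x)$ is real. We claim that $B(x)\to1$ as $u\to+\infty$. Let $w_r:=|x|^rS_r(u)$. Since $|S_r(x)|\leq S_r(u)$, the last inequality of \eqref{eq:core_bounds} gives
\[
|B(x)-1|\leq\sum_{p\geq1}W^p,\qquad W:=4e^u\sum_{a,b\geq1}2^{-ab}w_aw_b .
\]
We have $w_1=O(ue^{-u})$, and $\sum_r\lambda^rw_r=(e^{u-\lambda|x|}-1)^{-1}=O(e^{-(1-\lambda)u})$ for fixed $\lambda\in(0,1)$. Taking $\lambda=1/2$, the terms with $a=1$ or $b=1$ contribute $O(ue^{-u/2})$ to $W$. The other terms satisfy $ab\geq2a+2b-4$, so taking $\lambda=1/4$ they contribute $O(e^{-u/2})$. Hence $W\to0$.
\end{proof}

\section{Signs of the coefficients}
\label{sec:signs}

Let $j=n-k$, and assume that $j/n\to\xi$, where $\xi\in(3/8,1)$ and $\xi\notin\{1/2,3/4\}$. Define $\nu$, $m_1$, $m_2$ and $G$ as follows.
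\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
 & \nu & (m_1,m_2) & G(x)\\ \hline
\xi<3/4 & 1/4 & (n_1,\;n_3) & e^{sx}(e^x-1)^2A(x)B(x)/(xy)\\
\xi>3/4 & 1/2 & (n_2,\;n_1+n_3+1) & e^{sx}(e^x-1)^2B(x)^2/(xy)
\end{array}
\]
In both cases $m_1/n$ and $m_2/n$ tend to $\nu$, and $\rho:=2\pi(1-\nu/\xi)$ lies in $(2\pi/3,4\pi/3)$. Let
\[
\Lambda_j:=(-1)^{m_1}\binom{j-1}{m_1-1}+(-1)^{m_2}\binom{j-1}{m_2-1}.
\]
For $m\sim\nu n$, the ratio $\binom{j-1}{m}/\binom{j-1}{m-1}$ tends to $(\xi-\nu)/\nu\neq1$. So either $m_1=m_2$, or one term of $\Lambda_j$ exceeds the other in absolute value by a factor bounded away from $1$. Which term is larger depends only on the signs of $m_1-m_2$ and $\xi-2\nu$. Hence $|\Lambda_j|$ is comparable to the larger term, and $\Lambda_j\Lambda_{j-2}>0$ for large $n$.

\begin{proposition}
\label{prop:asymptotic}
With this notation,
\[
k!\,c_k(P;s)=2N(2\pi)^{-j}\Lambda_j\,\Big(\Re\big(i^{-j}G(i\rho)\big)+o(1)\Big).
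\]
\end{proposition}

\begin{proof}
Write $S_r=x^{-r-1}+S_r^*$. For $T\subseteq\{1,2,3\}$, let $F_T^*:=\langle f_1,f_2,f_3\rangle$, where $f_{i,r}=S_r^*$ for $i\in T$ and $f_{i,r}=x^{-r-1}$ otherwise. The only possible pole of $F_T^*$ in $|x|<2\pi$ is $0$. By \eqref{eq:residue} and Proposition~\ref{prop:expansion},
\[
k!\,c_k(P;s)=\sum_TI_T,\qquad I_T:=\frac1{2\pi i}\oint_{|x|=2\pi\lambda}x^ke^{sx}F_T^*(x)\,dx,
\]
where $\lambda\in(1/3,2/3)$ may be chosen separately for each $T$. On this circle we have $d(x)\geq2\pi\min(\lambda,1-\lambda)$, and $S_r^*=O\big((2\pi(1-\lambda))^{-r}\big)$ by \eqref{eq:truncation}. So Lemma~\ref{lem:main}(2) applies, and the integrand is
\begin{equation}
\label{eq:IT_bound}
O\big(N(2\pi)^{-j}\lambda^{-(j-n_T)}(1-\lambda)^{-n_T}\big).
\end{equation}
Let $\mu:=\lim n_T/n\in\{0,\frac14,\frac12,\frac34,1\}$.

\smallskip
\emph{The terms with $\mu\neq\nu$.}
Let $R(\mu,\lambda):=-(\xi-\mu)\log\lambda-\mu\log(1-\lambda)$. By Stirling's formula, $|\Lambda_j|=\exp(nE_\nu(\xi)+o(n))$, where
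\[
E_\nu(\xi):=R(\nu,1-\nu/\xi),\qquad E_\nu'(\xi)=\log\frac{\xi}{\xi-\nu}.
\]
By \eqref{eq:IT_bound} and continuity, $I_T$ is negligible as soon as $R(\mu,\lambda)<E_\nu(\xi)$ for some $\lambda\in[1/3,2/3]$. Note that
\[
R(\mu,\tfrac13)=\xi\log3-\mu\log2,\qquad R(\mu,\tfrac23)=\xi\log\tfrac32+\mu\log2 .
\]
At $\xi=3/4$, the four numbers $E_{1/4}$, $E_{1/2}$, $R(\frac12,\frac13)$ and $R(\frac14,\frac23)$ are equal.
\begin{itemize}
\item Suppose $\nu=1/4$. On $(3/8,3/4)$ we have $\log\frac32<E_\nu'<\log3$. Comparing at $\xi=3/4$ gives $E_\nu(\xi)>R(\frac12,\frac13)\geq R(\mu,\frac13)$ for $\mu\geq1/2$. Since $E_\nu(\frac38)=\frac38\log3-\frac14\log2>\frac38\log\frac32$, we also have $E_\nu(\xi)>R(0,\frac23)$.
\item Suppose $\nu=1/2$. On $(3/4,1)$ we have $E_\nu'>\log2$. Comparing at $\xi=3/4$ gives $E_\nu(\xi)>R(\frac14,\frac23)\geq R(\mu,\frac23)$ for $\mu\leq1/4$. For $\mu\geq3/4$, take $\lambda=1-\nu/\xi<1/2$. Then $R(\mu,\lambda)$ is strictly decreasing in $\mu$, so $R(\mu,\lambda)<E_\nu(\xi)$.
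\end{itemize}

\smallskip
\emph{The terms with $\mu=\nu$.}
These are $T=\{1\},\{3\}$ if $\nu=1/4$, and $T=\{2\},\{1,3\}$ if $\nu=1/2$. Let $m$ be $m_1$ for the first set and $m_2$ for the second, and take $\lambda=1-m/j$, so that $2\pi\lambda\to\rho$. Fix two small arcs of the circle centered at $\pm2\pi i\lambda$. Outside these arcs, $d_{\{0\}}(x)$ exceeds $2\pi(1-\lambda)$ by a positive constant, so the integrand is exponentially smaller than \eqref{eq:IT_bound}. On the upper arc, \eqref{eq:truncation} with $M=\{0,1\}$ lets us replace $F_T^*$ by $F_T$, again with an exponentially smaller error. By Lemma~\ref{lem:main}(3), the upper arc then contributes
\begin{equation}
\label{eq:upper_arc}
\frac{N}{2\pi i}\int x^{-(j-m)}y^{-m}\,\big(G(x)+o(1)\big)\frac{dx}{x}.
\end{equation}

Put $x=2\pi i\lambda e^{i\varphi}$. On the circle, the modulus of $x^{-(j-m)}y^{-m}$ has its unique maximum at $\varphi=0$. At this point its logarithm has first derivative $0$ and second derivative $-m\lambda/(1-\lambda)^2$ with respect to $\varphi$. By Laplace's method, the integral of $x^{-(j-m)}y^{-m}\,d\varphi$ is therefore concentrated near $\varphi=0$, and is comparable to the integral of its modulus. Since
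\[
\frac1{2\pi i}\oint x^{-(j-m)}y^{-m}\frac{dx}x=(-1)^m(2\pi i)^{-j}\binom{j-1}{m-1},
\]
the quantity \eqref{eq:upper_arc} equals $N(-1)^m(2\pi i)^{-j}\binom{j-1}{m-1}\big(G(i\rho)+o(1)\big)$. The lower arc contributes the complex conjugate. Adding the contributions of the two sets $T$ gives the result.
\end{proof}

\signs

\begin{proof}
We have $(e^{i\rho}-1)^2=-4e^{i\rho}\sin^2(\rho/2)$. By Lemma~\ref{lem:AB}, it follows that $G(i\rho)=e^{i(s+1)\rho}g(\rho)$, where $g$ is a real analytic function on $(2\pi/3,4\pi/3)$ that is not identically zero. As $s+1\neq0$, the real and imaginary parts of $G(i\rho)$ have only isolated zeros.

Let $J\subset(3/8,1)\setminus\{1/2,3/4\}$ be a finite union of closed intervals that avoids the corresponding values of $\xi$. Suppose that $j/n\to\xi\in J$. Replacing $k$ by $k+2$ changes the sign of $i^{-j}$ and preserves the sign of $\Lambda_j$. So Proposition~\ref{prop:asymptotic} gives $c_k(P;s)\,c_{k+2}(P;s)<0$ for large $n$. Since subsequences of typical sequences are typical and $J$ is compact, this inequality holds, for large $n$, for every $k$ with $(n-k)/n\in J$. The length of $J$ can be taken arbitrarily close to $5/8$, which proves the theorem.
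\end{proof}

\section{Real zeros of the order polynomial}
\label{sec:zeros}

Let $t>0$ be real and let $\sigma:=n/t$. By \eqref{eq:descents}, $F(x)$ decays exponentially as $\Re x\to-\infty$. We can therefore compute the first residue in \eqref{eq:residue} on the boundary of the half-strip $\Re x\leq\sigma$, $|\Im x|\leq\pi$. Using the periodicity of $F$, we obtain
\begin{equation}
\label{eq:VH}
\Omega(P;t)=V(t)-\frac{\sin\pi t}{\pi}H(t),
\end{equation}
where
\[
V(t):=\frac1{2\pi}\int_{-\pi}^{\pi}e^{t(\sigma+i\theta)}F(\sigma+i\theta)\,d\theta,\qquad
H(t):=\int_{-\infty}^{\sigma}e^{tu}F(u+i\pi)\,du .
\]

Assume that $t/n\to\tau\in(0,1]$. On compact subsets of the strip $|\Im x|\leq\pi$ that avoid $0$, we have $d(x)=|x|$, and so $F(x)=O(N|x|^{-n})$ by Lemma~\ref{lem:main}(2). Hence
\begin{equation}
\label{eq:V_bound}
|V(t)|\leq Ne^{n(1+\log\tau)+o(n)},
\end{equation}
and on $[-4,\sigma]$ the integrand of $H(t)$ has modulus at most $Ne^{n\psi(u)+o(n)}$, where
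\[
\psi(u):=\tau u-\tfrac12\log(u^2+\pi^2).
\]
For $u\leq-4$, \eqref{eq:reciprocity} gives $|F(u+i\pi)|\leq e^{u+4}F(4)$. So this range contributes $O(N4^{-n})$ to $H(t)$, which is exponentially smaller than $Ne^{n\psi(0)}=N\pi^{-n}$.

We next compare $\psi$ with $1+\log\tau$. Clearly $\psi(1/\tau)<1+\log\tau$. If $\tau\geq1/(2\pi)$, then $\psi$ is increasing. If $\tau<1/(2\pi)$, then $\psi$ has exactly one local maximum, at the smaller root $u_\tau\in(0,\pi)$ of $\tau(u^2+\pi^2)=u$, and $\psi''(u_\tau)<0$. Setting $v:=\tau u_\tau\in(0,1/2)$, we find
\[
\tau=\frac{\sqrt{v(1-v)}}{\pi},\qquad\psi(u_\tau)-(1+\log\tau)=v-1-\tfrac12\log v .
\]
The last expression is decreasing on $(0,1/2)$ and vanishes at $v_0$. This leaves two regimes.
\begin{itemize}
\item If $\tau>\tau_0$, the maximum of $\psi$ on $(-\infty,1/\tau]$ is smaller than $1+\log\tau$.
\item If $\tau<\tau_0$, this maximum is larger than $1+\log\tau$, and it is attained only at $u_\tau$.
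\end{itemize}

\begin{lemma}
\label{lem:large_t}
If $\tau_0<\tau\leq1$, then $\Omega(P;t)>0$ for large $n$.
\end{lemma}

\begin{proof}
By the bound $F(x)=O(N|x|^{-n})$, only a small neighborhood of $\theta=0$ matters in $V(t)$. There, \eqref{eq:truncation} with $M=\{0\}$ and Lemma~\ref{lem:main} give $F(x)=N(e^x-1)^2x^{-n-3}(A(x)^2+o(1))$. The point $\sigma$ is a nondegenerate saddle point of $e^{tx}x^{-n}$, and $A(1/\tau)>0$. By Laplace's method, $V(t)$ is positive and equals $Ne^{n(1+\log\tau)+o(n)}$. Since $H(t)$ is exponentially smaller, the claim follows from \eqref{eq:VH}.
\end{proof}

Let $\Delta:=n_1+n_3+1-n_2$, which is an integer of size $O(\log n)$, and let $\varphi(\tau):=\arg(u_\tau+i\pi)$.

\begin{lemma}
\label{lem:small_t}
If $0<\tau<\tau_0$, then
\[
H(t)=Z\cdot\Big(B(u_\tau+i\pi)^2\cos\big(\Delta\,\varphi(t/n)\big)+o(1)\Big),
\]
where $Z$ is positive and $Z=Ne^{n\psi(u_\tau)+o(n)}$.
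\end{lemma}

\begin{proof}
Up to an exponentially smaller error, we may restrict the integral to an arbitrarily short fixed segment of the line $\Im x=\pi$ centered at $x_*:=u_\tau+i\pi$. On this segment, \eqref{eq:truncation} with $M=\{0,1\}$ and Lemma~\ref{lem:main}(2) let us replace $F$ by $\sum_TF_T$.

Suppose that $n_T/n\to\mu\neq1/2$. In a complex neighborhood of $x_*$, Lemma~\ref{lem:main} gives
\[
|e^{tx}F_T(x)|\leq Ne^{n\Re f(x)+o(n)},\qquad f(x):=\tau x-(1-\mu)\log x-\mu\log y .
\]
On the segment we have $\Re f=\psi$, and $\Im f'(x_*)=(1-2\mu)\pi/|x_*|^2\neq0$. So near $x_*$ the function $\Re f$ is strictly decreasing in one of the two vertical directions. Replace the segment by the other three sides of a thin rectangle extending in that direction. On the new path $\Re f<\psi(u_\tau)$, so the contribution of $F_T$ is exponentially smaller than $Ne^{n\psi(u_\tau)}$.

Only $T=\{2\}$ and $T=\{1,3\}$ remain. For $x=u+i\pi$ we have $y=\bar x$, so Lemma~\ref{lem:main}(3) gives
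\[
F_{\{2\}}(x)+F_{\{1,3\}}(x)=2N(e^u+1)^2|x|^{-n-3}\big(B(x)^2\cos(\Delta\arg x)+o(1)\big).
\]
Let $Z$ be the integral of the positive function $2Ne^{tu}(e^u+1)^2|x|^{-n-3}$ over the segment. All but a proportion $o(1)$ of its mass lies within $n^{-1/3}$ of $u_{t/n}$. In that range $\Delta\arg x$ varies by $o(1)$, and the lemma follows.
\end{proof}

\zeros

\begin{proof}
The second formula in \eqref{eq:descents} shows that $\Omega(P;t)>0$ for real $t\geq n$. By Lemma~\ref{lem:large_t} and compactness, every real zero is therefore at most $(\tau_0+o(1))n$.

By Lemma~\ref{lem:AB}, the zeros of $\tau\mapsto B(u_\tau+i\pi)$ are isolated. Let $J\subset(0,\tau_0)$ be a finite union of closed intervals avoiding them, and let $\varepsilon\in(0,1/2)$. The function $\varphi$ is smooth and its derivative does not vanish. So the set of $\tau\in J$ with $|\cos(\Delta\varphi(\tau))|<\varepsilon$ is empty if $\Delta=0$, and otherwise is a union of $O(|\Delta|)$ intervals of length $O(\varepsilon/|\Delta|)$, with constants depending only on $J$. Hence all but $O(\varepsilon n+\log n)$ of the integers $m\in nJ$ satisfy $|\cos(\Delta\varphi(m/n))|\geq\varepsilon$.

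For large $n$ and every such $m$, Lemma~\ref{lem:small_t} and compactness show that $H(m-\frac12)$ and $H(m+\frac12)$ have the same sign. By \eqref{eq:V_bound}, they are exponentially larger than the corresponding values of $V$. Since $\sin\pi t$ takes the values $1$ and $-1$ at these two points, \eqref{eq:VH} shows that $\Omega(P;t)$ has a zero in $(m-\frac12,m+\frac12)$. Letting $\varepsilon$ tend to $0$, and then the length of $J$ tend to $\tau_0$, we find such a zero for all but $o(n)$ of the positive integers $m\leq\tau_0n$.
\end{proof}

\section{The top coefficients}
\label{sec:top}

On the strip $|\Im x|<4\pi/3$, define the holomorphic function
\[
Q(x):=\frac{e^x-1}{x}A(x)=\frac{e^x-1}{x}\sum_\alpha2^{-\inv(\alpha)}K_\alpha(x)\,x^{\lo(\alpha)+\hi(\alpha)}.
\]
The empty core contributes $(e^x-1)/x$, which is entire with positive Taylor coefficients. The negative coefficients in Theorem~\ref{thm:top} are therefore caused by the other cores, through the following result.

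\begin{proposition}
\label{prop:pole}
The function $Q$ continues meromorphically to $\CC\setminus2\pi i\ZZ$, and it has a double pole at $8\pi i/3$.
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

\topcoeffs

\begin{proof}
On the circle $|x|=1$, \eqref{eq:truncation} gives $S_r=x^{-r-1}+O((3/2)^{-r})$. By Proposition~\ref{prop:expansion} and Lemma~\ref{lem:main}, the function $x^{n+1}F(x)/N$ converges to $Q(x)^2$ uniformly on this circle. So \eqref{eq:residue} gives
\[
\frac{(n-j)!\;c_{n-j}(P;s)}{N}=[x^j]\,\frac{e^{sx}x^{n+1}F(x)}{N}\longrightarrow[x^j]\,e^{sx}Q(x)^2 .
\]
The case $j=0$ says that $e(P)/N\to\eta^2$, and the first claim follows.

By Proposition~\ref{prop:pole}, the series $\sum_j\gamma_j(s)x^j$ has a finite radius of convergence. If only finitely many of its coefficients were negative, then by Pringsheim's theorem \cite[Thm.~IV.6]{FS} it would have a singularity on the positive real axis. This is impossible, because $Q$ is holomorphic on the strip $|\Im x|<4\pi/3$.
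\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{The remaining coefficients}
Our results do not give the signs of the coefficients of degree $k>5n/8$ when $n-k$ is unbounded. At $k=5n/8$, the saddle point of Proposition~\ref{prop:asymptotic} leaves the strip $U$ in which we control the core expansion. It would be interesting to know whether asymptotically half of all the coefficients are negative. Theorem~\ref{thm:signs} also allows $o(n)$ exceptions, so it does not determine the sign of the linear coefficient, which is the key quantity in \cite{FMP}.

\subsection{Other polytopes}
The method needs large antichains whose interaction is confined to a few elements. It does not apply to the Birkhoff polytope or to the Chan--Robbins--Yuen polytope, and we make no progress on the positivity conjectures for these polytopes that are discussed in \cite{liu2019positivity}.

\appendix

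\section{Proof of Proposition \ref{prop:pole}}
\label{sec:appendix}

The proof has three steps. We first express $Q$ through a triangular recurrence. We then use the recurrence to continue $Q$ meromorphically. Finally, we show that its leading singular coefficient at $8\pi i/3$ is a nonzero multiple of $Q(2\pi i/3)$, which does not vanish by Lemma~\ref{lem:AB}.

Let $q:=1/2$. Define meromorphic functions $\phi_m(x)$ by $\phi_0:=1$ and
\begin{equation}
\label{eq:phi}
(e^x-e^{q^mx})\,\phi_m=\sum_{\ell=0}^{m-1}\phi_\ell\,e^{q^\ell x}\frac{x^{m-\ell}}{(m-\ell)!}\qquad(m\geq1).
\end{equation}
For $k\geq1$, let $\Phi_k(x):=\sum_{m\geq0}\phi_m(x)\,q^{km}$.

\begin{lemma}
\label{lem:Phi}
For $x>0$, the series $\Phi_k$ converge, and
\begin{align}
xQ(x)&=\sum_{\ell\geq1}\frac{x^\ell}{\ell!}\Phi_\ell(x),\label{eq:QPhi}\\
\big(e^{(1-q^k)x}-1\big)\Phi_k(x)&=\sum_{\ell\geq1}\frac{x^\ell}{\ell!}\Phi_{k+\ell}(x)\qquad(k\geq1).\label{eq:PhiRec}
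\end{align}
\end{lemma}

\begin{proof}
Consider words cut into \emph{levels}, of the form $(1^{a_1}2^{b_1})\cdots(1^{a_t}2^{b_t})$ with $t\geq1$, $a_i,b_i\geq0$ and $b_1\geq1$. Give such a word the weight $q^{\inv}\prod_{i}zx^{a_i+b_i}/(a_i!\,b_i!)$. Let $m\geq1$. The total weight of the words with $m$ letters $2$ is finite, because a level containing no $2$ contributes a factor of at most $ze^{qx}<1$. Removing the last level shows that these totals satisfy \eqref{eq:phi}, so they are equal to $\phi_m$.

Now append a last level $1^a$ with $a\geq1$, with weight $(q^mx)^a/a!$. The total weight becomes $\phi_m\,(e^{q^mx}-1)$. The resulting word is a string of $1$'s followed by a nonempty core $\alpha$, say with $2p$ runs. We compute the total weight for a given $\alpha$.

The initial $1$'s all lie in the first level, and they contribute $e^x$. The letters of $\alpha$ receive weakly increasing levels, with a strict increase from each $2$ to a following $1$, and each unit of increase contributes a factor $z$. Inside a run of length $r$, the sum of the weights, without the powers of $x$ and $q$, is
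\[
(1-z)^2\sum_{t\geq1}z^{t-1}\frac{t^r}{r!}=\frac{(1-z)^2}{z}S_r .
\]
Indeed, $t^r/r!$ is the weighted number of ways to distribute the run among $t$ levels, and the factor $(1-z)^2$ removes the empty levels at both ends. Each of the $p$ junctions $21$ contributes $z/(1-z)$, and each of the $p-1$ junctions $12$ contributes $1/(1-z)$. Since $(1-z)^2/z=(e^x-1)(1-e^{-x})$, the total weight for $\alpha$ is
\[
(e^x-1)\,q^{\inv(\alpha)}K_\alpha(x)\,x^{\lo(\alpha)+\hi(\alpha)}.
\]
Summing over $\alpha$, and matching the empty core with $m=0$, gives $xQ(x)=\sum_{m\geq0}\phi_m\,(e^{q^mx}-1)$. All the terms are positive, so expanding the exponential proves \eqref{eq:QPhi} and the convergence of the $\Phi_k$.

Finally, \eqref{eq:phi} is equivalent to the identity of power series
\[
e^{(1-u)x}\sum_m\phi_mu^m=\sum_m\phi_m\,e^{q^mx}u^m .
\]
Setting $u=q^k$ and expanding $e^{q^mx}$ gives \eqref{eq:PhiRec}.
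\end{proof}

Call $m\geq1$ \emph{resonant} at $x$ if $e^{(1-q^m)x}=1$. The points at which some $m$ is resonant form a discrete subset of $\CC\setminus2\pi i\ZZ$, and only finitely many $m$ are resonant on a compact subset.

\begin{lemma}
\label{lem:continuation}
The functions $\Phi_k$ and $Q$ continue meromorphically to $\CC\setminus2\pi i\ZZ$, where they still satisfy \eqref{eq:QPhi} and \eqref{eq:PhiRec}. They are holomorphic at the points where no index is resonant.
\end{lemma}

\begin{proof}
Take a closed disc in $\CC\setminus2\pi i\ZZ$ with no resonance on its boundary. On the boundary, $|e^x-e^{q^mx}|\geq\varepsilon$ for some $\varepsilon>0$ and all $m\geq1$. Choose $C$ so large that $e^{|x|}(e^{|x|/C}-1)\leq\varepsilon$ on the disc. Then \eqref{eq:phi} gives $|\phi_m|\leq C^m$ on the boundary, by induction on $m$.

Let $\Pi$ be the product of the finitely many functions $e^x-e^{q^mx}$ that vanish somewhere in the disc. Each $\Pi\phi_m$ is holomorphic, so it is $O(C^m)$ on the whole disc by the maximum principle. Hence, for $q^kC\leq1/2$, the series $\Pi\Phi_k$ converge and are uniformly bounded, and \eqref{eq:PhiRec} holds. We define the remaining $\Phi_k$ by \eqref{eq:PhiRec}, by downward induction on $k$. These local definitions agree on overlaps, and with the original series for $x>0$, because they agree for large $k$. Formula \eqref{eq:QPhi} then continues $Q$.
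\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pole}]
Let $x_0:=8\pi i/3$ and $x_1:=x_0/4=2\pi i/3$, so that $e^{x_0}=e^{x_1}$. The only resonant index at $x_0$ is $m=2$, and no index is resonant at $x_1$. Let
\[
b(x):=\frac12+\frac1{e^{x/2}-1}.
\]
Since $e^{x_0/2}\neq\pm1$, the function $b$ is holomorphic and nonzero at $x_0$.

The functions $\phi_0$ and $\phi_1$ are holomorphic at $x_0$, and each $\phi_m$ with $m\geq2$ has at most a simple pole there. Let $r_m$ be its residue. From \eqref{eq:phi} we get $(e^x-e^{x/4})\phi_2=x^2e^xb(x)$, so $r_2\neq0$. Taking residues in \eqref{eq:phi} gives
\[
(e^{x_1}-e^{q^mx_1})\,r_{m+2}=\sum_{\ell=0}^{m-1}r_{\ell+2}\,e^{q^\ell x_1}\frac{(4x_1)^{m-\ell}}{(m-\ell)!}\qquad(m\geq1).
\]
Comparing this with \eqref{eq:phi} at $x_1$, we obtain $r_{m+2}=4^mr_2\,\phi_m(x_1)$.

We claim that for every $k\geq3$, the function $\Phi_k$ has at most a simple pole at $x_0$, with
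\begin{equation}
\label{eq:selfsimilar}
\Res_{x=x_0}\Phi_k=4^{-k}r_2\,\Phi_{k-2}(x_1).
\end{equation}
For large $k$, this follows by summing the residues of the series. For the other $k\geq3$, it follows by downward induction, on comparing the residue of \eqref{eq:PhiRec} at $x_0$ with \eqref{eq:PhiRec} for $\Phi_{k-2}$ at $x_1$. Here we use that $e^{(1-q^k)x_0}=e^{(1-q^{k-2})x_1}\neq1$.

Now take $k=2$. By \eqref{eq:selfsimilar} and \eqref{eq:QPhi}, the residue at $x_0$ of the right-hand side of \eqref{eq:PhiRec} is
\[
\frac{r_2}{16}\sum_{\ell\geq1}\frac{x_1^\ell}{\ell!}\Phi_\ell(x_1)=\frac{r_2}{16}\,x_1Q(x_1)=\frac{r_2}{16}\,(e^{x_1}-1)A(x_1).
\]
This is nonzero by Lemma~\ref{lem:AB}(1). The factor $e^{3x/4}-1$ on the left-hand side has a simple zero at $x_0$, so $\Phi_2$ has a pole of order exactly two. Up to functions with at most a simple pole at $x_0$, equations \eqref{eq:PhiRec} and \eqref{eq:QPhi} give
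\[
\Phi_1\equiv\frac{x\,\Phi_2}{e^{x/2}-1},\qquad xQ\equiv x\,\Phi_1+\frac{x^2}2\Phi_2\equiv x^2\,b(x)\,\Phi_2 .
\]
As $b(x_0)\neq0$, the function $Q$ has a double pole at $x_0$.
\end{proof}

\end{document}
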